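\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bdy}{\partial}
\newcommand{\uP}{\overline{P}}
\newcommand{\lP}{\underline{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the barrier characterization of\\
boundary regularity for the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract}.
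Bj\"orn, Bj\"orn, Gianazza and Siljander characterized the regular boundary
points for $u_t=\Delta u^m$, in an arbitrary bounded open subset of
$\R^{n+1}$, by two families of barriers. We give a short proof of their
theorem, in which both families come from one construction. Its only outside
input is the classical theory of uniformly parabolic equations in smooth
cylinders. The theorem was stated for $m\ge1$ and $n\ge2$, and the new proof
works unchanged for all $m>0$ and $n\ge1$. We also recover the Wiener
criterion in cylinders.}

\section{Introduction}

A boundary point $\xi_0$ of a bounded open set $\Theta\subset\R^{n+1}$ is
called \emph{regular} when the generalized solutions of the Dirichlet problem
in $\Theta$ with continuous data tend to the prescribed value at $\xi_0$.
Our subject is regularity, for positive data, for the porous medium equation
\begin{equation}\label{eq-pme}
   \bdy_t u=\Delta u^m .
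\end{equation}

Regular points were characterized by the existence of a barrier by
Lebesgue~\cite{Leb} for the Laplace equation and by Bauer~\cite{Bauer} for the
heat equation. For the $p$-parabolic equation, whose Perron method is due to
Kilpel\"ainen--Lindqvist~\cite{KiLi}, a characterization by a family of
barriers was found by Bj\"orn--Bj\"orn--Gianazza--Parviainen~\cite{BBGP}.
One barrier does not suffice there, see Bj\"orn--Bj\"orn--Gianazza~\cite{BBG}
and Avelin--Parviainen~\cite{AP1}, and a Wiener criterion has recently been
obtained by Avelin--Parviainen~\cite{AP2}.

For \eqref{eq-pme}, Abdulla~\cite{Ab1}, \cite{Ab2} solved the Dirichlet problem
in noncylindrical domains under geometric conditions on the boundary, and
Kinnunen--Lindqvist--Lukkari~\cite{KLL} set up the Perron method in cylinders.
The main theorem of Bj\"orn--Bj\"orn--Gianazza--Siljander
\cite[Theorems~7.2 and~8.3]{BBGS} concerns arbitrary bounded open sets, with
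$m\ge1$ and $n\ge2$. It says that regularity from above and regularity from
below are each equivalent to the existence of a two-parameter family of
barriers, and that the barriers can be taken to be solutions. We know of no
proof other than the original one.

The substantial part is to produce barriers at a regular point. The classical
plan, followed in \cite{BBGS} and also here, is to take a subsolution $\psi$
with a minimum at $\xi_0$, or a supersolution with a maximum there, and to
solve the Dirichlet problem with data $\psi$. In \cite{BBGS} the solution is a
Perron solution. One then needs the theorem from \cite{KLL} that Perron
solutions solve the equation. One also needs a strict comparison principle in
general sets and a second, strict, pair of Perron solutions, in order to pass
between upper and lower solutions. Behind these lie the existence, uniqueness
and stability theorems for the degenerate equation. Finally, the supersolution
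$\psi$ in \cite{BBGS} is singular along a line, which is removed by a capacity
argument requiring $n\ge2$.

Two observations make all of these tools unnecessary. The first is that one can
solve the equation in a finite stack of thin smooth cylinders inside $\Theta$,
resetting the data to $\psi$ near $\bdy\Theta$ at each step. The result lies
below every superparabolic function that majorizes $\psi$ near $\bdy\Theta$,
\emph{by the definition of superparabolicity}, and all the solutions involved
are positive and classical. The second is that the parabolic dilations of a
single smooth Gaussian bump provide both the subsolutions and the
supersolutions $\psi$. This gives the whole theorem, as
Theorem~\ref{thm-main} below. The case $n=1$ and the singular range $0<m<1$,
which was left for future work in \cite{BBGS}, need no extra argument.

Both devices have classical roots. Solving from the inside is the method of
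Wiener~\cite{Wie1}; for linear parabolic equations see
Landis~\cite[Chapter~3]{Landis}. For \eqref{eq-pme}, limits of classical
solutions in approximating domains are used by Abdulla~\cite{Ab1}, and a
Schwarz alternating method by Lehtel\"a--Lukkari~\cite{LL}. The bump is a
smoothed version of the kernels $t^{-\beta}e^{-|x|^2/(4\Lambda t)}$ used by
Landis~\cite[Chapter~3]{Landis} for equations in nondivergence form.

Section~\ref{sect-prelim} states the classical facts that we quote and proves
a maximum principle. The stack of cylinders is built in
Section~\ref{sect-Perron}, and the proof of the barrier characterization is
completed in Section~\ref{sect-barrier}. In Section~\ref{sect-cyl} we rederive
its principal application, the Wiener criterion in cylinders.

\section{Preliminaries}\label{sect-prelim}

\emph{Throughout, $m>0$, $n\ge1$, and $\Theta\subset\R^{n+1}$ is a nonempty
bounded open set.}

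\medskip

Points are written $\xi=(x,t)$, and $\nabla$ and $\Delta$ act in $x\in\R^n$.
A \emph{cylinder} is a bounded set $Q=U\times(t_1,t_2)$ with $U$ open. We call
it smooth, or $C^{2,\alpha}$, if $U$ has a $C^\infty$ or $C^{2,\alpha}$
boundary, respectively. Its parabolic boundary is
\[
  \bdy_pQ=(\overline U\times\{t_1\})\cup(\bdy U\times(t_1,t_2]).
\]

A continuous function $u\ge0$ on an open set is \emph{parabolic} if
$\nabla u^m\in L^2_{\rm loc}$ and \eqref{eq-pme} holds in the sense of
distributions. A \emph{classical subsolution} is a \emph{positive} function
$\psi$ such that $\psi$, $\nabla\psi$, $\nabla^2\psi$ and $\bdy_t\psi$ are
continuous and $\bdy_t\psi\le\Delta\psi^m$. \emph{Classical supersolutions} and
\emph{solutions} are defined with $\ge$ and $=$ in place of $\le$. Clearly,
classical solutions are parabolic.

The following textbook theorem is the only result on parabolic equations that
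we use without proof. See
Ladyzhenskaya--Solonnikov--Ural'tseva~\cite[Chapters~III--V]{LSU} or
Lieberman~\cite{Lieb}.

\begin{thm}\label{thm-classical}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}]
Let $Q=U\times(t_1,t_2)$ be a smooth cylinder, and let $g$ be smooth near
$\overline Q$ and positive on $\bdy_pQ$. Then there is a classical solution
$h\in C(\overline Q)\cap C^\infty(U\times[t_1,t_2))$ with $h=g$ on $\bdy_pQ$.
\item[\textup{(b)}]
A parabolic function is smooth where it is positive. If its values lie in a
compact interval $J\subset(0,\infty)$, then each of its derivatives is bounded
in terms of the order, $m$, $n$, $J$ and the distance to the boundary of its
domain.
\end{enumerate}
\end{thm}

No degeneracy is involved here. The equation reads
$\bdy_th=\Div(D(h)\nabla h)$ with $D(s)=ms^{m-1}$. By the maximum principle in
(a), and by localization in (b), one may alter $D$ outside a compact
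subinterval of $(0,\infty)$ so that it lies between two positive constants. The
De Giorgi--Nash estimates, which hold up to $\bdy_pQ$, and Schauder's fixed
point theorem then give a solution in $C(\overline Q)$, and the local Schauder
estimates give the derivative bounds. Only continuity is asserted on
$\bdy U\times[t_1,t_2]$, so $g$ need not satisfy any compatibility conditions.

The next definition is that of \cite[Definition~3.1]{BBGS}.

\begin{definition}\label{def-super}
A lower semicontinuous $u:\Theta\to[0,\infty]$, finite on a dense set, is
\emph{superparabolic} if for every $C^{2,\alpha}$-cylinder $Q\Subset\Theta$ and
every $h\in C(\overline Q)$ parabolic in $Q$,
\[
   h\le u\text{ on }\bdy_pQ\quad\Longrightarrow\quad h\le u\text{ in }Q.
\]
An upper semicontinuous $v:\Theta\to[0,\infty)$ is \emph{subparabolic} if, for
the same $Q$ and $h$, the inequality $h\ge v$ on $\bdy_pQ$ implies $h\ge v$
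in~$Q$.
\end{definition}

We need the usual first-contact argument. The function $h$ below may vanish,
since it is differentiated only where it touches a positive function.

\begin{lem}\label{lem-max}
Let $Q$ be a cylinder and let $h\in C(\overline Q)$ be parabolic in $Q$. Let
$\psi:\overline Q\to(0,\infty)$ be continuous and a classical subsolution in
$Q$, with $\Delta\psi^m$ bounded. If $\psi\le h$ on $\bdy_pQ$, then $\psi\le h$
in $Q$. The same holds for classical supersolutions, with both inequalities
reversed.
\end{lem}

\begin{proof}
Put $\Psi=\psi^m$ and $A(s)=ms^{1-1/m}$, so that
$\bdy_t\Psi\le A(\Psi)\Delta\Psi$. Let $J=[\frac12\min\Psi,2\max\Psi]$ and
$L>\max_J|A'|\,\sup_Q|\Delta\Psi|$. For small $\eps>0$, the function
$\Psi_\eps=\Psi-\eps e^{Lt}$ takes values in $J$, and
\begin{equation}\label{eq-strict}
  \bdy_t\Psi_\eps-A(\Psi_\eps)\Delta\Psi_\eps
  \le-L\eps e^{Lt}+(A(\Psi)-A(\Psi_\eps))\Delta\Psi<0 \quad\text{in }Q.
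\end{equation}
The compact set $\{\xi\in\overline Q:h(\xi)^m\le\Psi_\eps(\xi)\}$ misses
$\bdy_pQ$. If it meets $Q$, then it has an earliest point, and this point lies
in $Q$. There $h^m=\Psi_\eps>0$, so $h$ is smooth nearby, and at that point
\[
  \bdy_t\Psi_\eps\ge\bdy_th^m=A(h^m)\Delta h^m\ge A(\Psi_\eps)\Delta\Psi_\eps,
\]
contrary to \eqref{eq-strict}. Thus $h^m>\Psi_\eps$ in $Q$, and we let
$\eps\to0$. For supersolutions, use $\Psi+\eps e^{Lt}$ and reverse the
inequalities.
\end{proof}

Applying the lemma in the cylinders $Q\Subset\Theta$ gives the following.

\begin{cor}\label{cor-classical}
Classical subsolutions in $\Theta$ are subparabolic, and classical
supersolutions are superparabolic.
\end{cor}

\section{The Perron method and boundary regularity}\label{sect-Perron}

We recall Definitions~6.1 and~6.8 of \cite{BBGS}.

\begin{definition}
Let $f:\bdy\Theta\to(0,\infty)$ be continuous. Denote by $\UU_f$ the class of
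superparabolic $u$ in $\Theta$, and by $\LL_f$ the class of bounded
subparabolic $v$ in $\Theta$, such that for all $\xi\in\bdy\Theta$,
\[
  \liminf_{\Theta\ni\zeta\to\xi}u(\zeta)\ge f(\xi)
  \quad\text{and}\quad
  \limsup_{\Theta\ni\zeta\to\xi}v(\zeta)\le f(\xi),
\]
respectively. The \emph{Perron solutions} are $\uP f=\inf_{u\in\UU_f}u$ and
$\lP f=\sup_{v\in\LL_f}v$. A point $\xi_0\in\bdy\Theta$ is
\emph{upper regular}, respectively \emph{lower regular}, if for all such $f$,
\[
  \limsup_{\Theta\ni\zeta\to\xi_0}\uP f(\zeta)\le f(\xi_0),
  \quad\text{respectively}\quad
  \liminf_{\Theta\ni\zeta\to\xi_0}\lP f(\zeta)\ge f(\xi_0).
\]
It is \emph{regular} if it is both.
\end{definition}

As all our data are positive, we drop the qualifier ``for positive boundary
data'' used in \cite{BBGS}. No properties of $\uP f$ and $\lP f$ will be needed
beyond their definition. We work instead with the following solution. By
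\emph{near $\bdy\Theta$} we mean in $\Theta$ outside some compact subset.

\begin{prop}\label{prop-w}
Let $\psi:\overline\Theta\to(0,\infty)$ be continuous, and smooth in $\Theta$.
Then there is a classical solution $w$ in $\Theta$ such that
\begin{enumerate}
\item[\textup{(a)}]
$w\le u$ in $\Theta$ for every superparabolic $u$ with $u\ge\psi$ near
$\bdy\Theta$;
\item[\textup{(b)}]
$w\ge v$ in $\Theta$ for every subparabolic $v$ with $v\le\psi$ near
$\bdy\Theta$.
\end{enumerate}
In particular,
\begin{equation}\label{eq-sandwich}
   \lP(\psi-\eps)\le w\le\uP(\psi+\eps)
   \quad\text{whenever }0<\eps<\min\psi .
\end{equation}
\end{prop}

\begin{proof}
Fix a nonempty open set $G\Subset\Theta$. We first construct a classical
solution $h$ in $G$ such that, for $u$ superparabolic and $v$ subparabolic in
$\Theta$,
\begin{equation}\label{eq-G}
\begin{aligned}
  u\ge\psi\text{ in }\Theta\setminus G
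     &\quad\Longrightarrow\quad u\ge h\text{ in }G,\\
  v\le\psi\text{ in }\Theta\setminus G
     &\quad\Longrightarrow\quad v\le h\text{ in }G.
\end{aligned}
\end{equation}

\emph{Step} 1. \emph{The cylinders.}
Take $\eta\in C_0^\infty(\Theta)$ with $0\le\eta\le1$ and $\eta=1$ on $G$. Let
$S=\supp\eta$ and $\tau=\frac14\dist(S,\bdy\Theta)$. For each integer $i$, the
set
\[
   S_i=\{x:(x,t)\in S\text{ for some }t\in[i\tau,(i+2)\tau]\}
\]
is compact. Choose a smooth open set $U_i\supset S_i$ contained in the
$\tau$-neighbourhood of $S_i$, and put $Q_i=U_i\times(i\tau,(i+2)\tau)$. Only
finitely many $Q_i$ are nonempty. Every point of $\overline Q_i$ is within
distance $3\tau$ of $S$, so $Q_i\Subset\Theta$. The set $S$ misses the lateral
boundary of $Q_i$, and the bottom of $Q_i$ lies at the middle time of
$Q_{i-1}$. Hence
\begin{equation}\label{eq-overlap}
   S\cap\bdy_pQ_i\subset(U_i\cap U_{i-1})\times\{i\tau\}\subset Q_{i-1}.
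\end{equation}

\emph{Step} 2. \emph{The solution in $G$.}
Going through the nonempty $Q_i$ in increasing order, let $h_i$ be a solution
in $Q_i$, given by Theorem~\ref{thm-classical}\,(a), with
\begin{equation}\label{eq-recursion}
    h_i=(1-\eta)\psi+\eta h_{i-1}\quad\text{on }\bdy_pQ_i .
\end{equation}
Products with $\eta$ are taken to be zero outside $S$. By \eqref{eq-overlap},
these data are well defined and positive, and they reduce to $\psi$ if
$Q_{i-1}$ is empty. They are admissible, being the restriction to $\bdy_pQ_i$
of the smooth function $\psi(x,t)+[\eta(h_{i-1}-\psi)](x,i\tau)$.

Set $h=h_i$ in $G\cap\{i\tau\le t<(i+1)\tau\}$. On $G\cap\{t=i\tau\}$ we have
$\eta=1$ and thus $h_i=h_{i-1}$. Both functions are smooth up to this level, so
their spatial derivatives agree there and, by the equation, so do their time
derivatives. Therefore $h$ is a classical solution in $G$.

\emph{Step} 3. \emph{Proof of \eqref{eq-G}.}
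Let $u\ge\psi$ in $\Theta\setminus G$, and assume that $u\ge h_{i-1}$ in
$Q_{i-1}$, which is vacuous if $Q_{i-1}$ is empty. On $\bdy_pQ_i$ we then have
$u\ge\psi$ wherever $\eta<1$, and $u\ge h_{i-1}$ wherever $\eta>0$. So
$u\ge h_i$ on $\bdy_pQ_i$ by \eqref{eq-recursion}, and hence in $Q_i$ by
Definition~\ref{def-super}. By induction, $u\ge h$ in $G$. Reversing the
inequalities gives the statement for $v$.

\emph{Step} 4. \emph{The limit.}
Exhaust $\Theta$ by open sets $G_1\Subset G_2\Subset\cdots\Subset\Theta$, and
let $h^{(j)}$ be the solution constructed in $G_j$. Positive constants are sub-
and superparabolic by Corollary~\ref{cor-classical}, so \eqref{eq-G} gives
$\min\psi\le h^{(j)}\le\max\psi$. By Theorem~\ref{thm-classical}\,(b) and
Ascoli's theorem, a subsequence converges locally uniformly, with all
derivatives, to a classical solution $w$ in $\Theta$. If $u$ or $v$ is as in
(a) or (b), then \eqref{eq-G} applies to it with $G=G_j$ for all large $j$.
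This proves (a) and (b).

Finally, since $\bdy\Theta$ is compact, every $u\in\UU_{\psi+\eps}$ satisfies
$u>\psi$ near $\bdy\Theta$, and every $v\in\LL_{\psi-\eps}$ satisfies $v<\psi$
near $\bdy\Theta$. This yields \eqref{eq-sandwich}.
\end{proof}

\section{Barrier characterization of upper and lower regularity}
\label{sect-barrier}

Fix $\xi_0=(x_0,t_0)\in\bdy\Theta$ and write $\rho(x,t)=|x-x_0|+|t-t_0|$. The
barrier families are those of \cite[Definitions~7.1 and~8.1]{BBGS}.

\begin{definition}\label{def-barrier}
Let $w_{c,k}$ be functions in $\Theta$, indexed by rational $c>0$ and integers
$k\ge1$, such that $\lim_{\Theta\ni\zeta\to\xi_0}w_{c,k}(\zeta)=c$.

They form an \emph{upper barrier family} at $\xi_0$ if each $w_{c,k}$ is
superparabolic with values in $[c,\infty)$, and for all $c$ and $k$ there is
$j$ such that
\begin{equation}\label{eq-upper}
  \liminf_{\Theta\ni\zeta\to\xi}w_{c,j}(\zeta)\ge c+k
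  \quad\text{for all }\xi\in\bdy\Theta\text{ with }\rho(\xi)\ge1/k.
\end{equation}
They form a \emph{lower barrier family} at $\xi_0$ if each $w_{c,k}$ is
subparabolic with values in $[0,c]$, and for all $c$ and $k$ there is $j\ge k$
such that
\begin{equation}\label{eq-lower}
  \limsup_{\Theta\ni\zeta\to\xi}w_{c,j}(\zeta)\le1/k
  \quad\text{for all }\xi\in\bdy\Theta\text{ with }\rho(\xi)\ge1/k.
\end{equation}
\end{definition}

\begin{thm}\label{thm-main}
Let $m>0$, $n\ge1$ and $\xi_0\in\bdy\Theta$. The following statements are
equivalent, when read with ``upper'' throughout or with ``lower'' throughout:
\begin{enumerate}
\item[\textup{(1)}]
$\xi_0$ is upper \textup{(}lower\textup{)} regular;
\item[\textup{(2)}]
$\xi_0$ has an upper \textup{(}a lower\textup{)} barrier family;
\item[\textup{(3)}]
$\xi_0$ has an upper \textup{(}a lower\textup{)} barrier family of positive
parabolic functions, for which \eqref{eq-upper} \textup{(}respectively
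\eqref{eq-lower}\textup{)} holds with $j=k$ and with $\overline\Theta$ in place
of $\bdy\Theta$.
\end{enumerate}
\end{thm}

One substitution handles both cases. Given $c$ and $k$, let
\[
  d=\begin{cases}
      c+k+1 & \text{in the upper case},\\
      \frac12\min\{c,1/k\} & \text{in the lower case},
    \end{cases}
\]
and let $\lambda$ and $\Lambda$ be the smaller and the larger of $mc^{m-1}$ and
$md^{m-1}$. If $\theta$ is smooth and $0\le\theta\le1$, then
\begin{equation}\label{eq-psi}
   \psi=\bigl(d^m+(c^m-d^m)\theta\bigr)^{1/m}
\end{equation}
takes values between $c$ and $d$, and
\begin{equation}\label{eq-linear}
   a(\bdy_t\psi-\Delta\psi^m)=(c^m-d^m)(\bdy_t\theta-a\Delta\theta),
   \quad\text{where }a=m\psi^{m-1}\in[\lambda,\Lambda].
\end{equation}

\begin{lem}\label{lem-bump}
Let $0<\lambda\le\Lambda$. There are smooth functions
$\theta_N:\R^{n+1}\to[0,1]$, $N=1,2,\ldots$, such that $\theta_N(\xi_0)=1$,
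\[
   \bdy_t\theta_N\ge a\Delta\theta_N\quad\text{for all }a\in[\lambda,\Lambda],
\]
and $\theta_N\to0$ uniformly outside each neighbourhood of $\xi_0$.
\end{lem}

\begin{proof}
We may assume that $\xi_0=(0,0)$. With $\beta=n\lambda/(2\Lambda)$, let
\[
   K(x,t)=t^{-\beta}\exp\biggl(-\frac{1+|x|^2}{4\Lambda t}\biggr)
   \quad\text{for }t>0,
\]
and $K=0$ for $t\le0$. Then $K\in C^\infty(\R^{n+1})$, and for $t>0$ and
$a\in[\lambda,\Lambda]$,
\[
  \frac{\bdy_tK-a\Delta K}{K}
  =\frac{n(a-\lambda)}{2\Lambda t}
   +\frac{1+(1-a/\Lambda)|x|^2}{4\Lambda t^2}>0 .
\]
Since $K\le t^{-\beta}$ and $K\le C(1+|x|^2)^{-\beta}$ for $t>0$, the function
$K$ tends to zero at infinity, and it attains its maximum at a point $(0,t_*)$.
Take $\theta_N(x,t)=K(Nx,t_*+N^2t)/K(0,t_*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
$(1)\Rightarrow(3)$
Fix $c$ and $k$, and define $\psi$ by \eqref{eq-psi} with $\theta=\theta_N$.
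Then $\psi(\xi_0)=c$. As $N\to\infty$, $\psi$ tends to $d$ uniformly on
$\{\rho\ge1/k\}$. Fix $N$ so large that on this set $\psi\ge c+k$ in the upper
case and $\psi\le1/k$ in the lower case. Let $w_{c,k}=w$ be given by
Proposition~\ref{prop-w}. It is positive and parabolic, and both sub- and
superparabolic by Corollary~\ref{cor-classical}.

In the upper case $d>c$, so $\psi$ is subparabolic by \eqref{eq-linear} and
Corollary~\ref{cor-classical}. Proposition~\ref{prop-w}\,(b) with $v=\psi$,
together with \eqref{eq-sandwich}, gives for small $\eps>0$,
\[
    c\le\psi\le w\le\uP(\psi+\eps).
\]
By upper regularity,
$\limsup_{\Theta\ni\zeta\to\xi_0}w(\zeta)\le c+\eps$.
In the lower case $d<c$, so $\psi$ is superparabolic, and
Proposition~\ref{prop-w}\,(a) with $u=\psi$ gives instead
\[
    c\ge\psi\ge w\ge\lP(\psi-\eps).
\]
By lower regularity,
$\liminf_{\Theta\ni\zeta\to\xi_0}w(\zeta)\ge c-\eps$.

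In both cases, letting $\eps\to0$ shows that $w$ tends to $c$ at $\xi_0$. The
inequality between $w$ and the continuous function $\psi$ yields
\eqref{eq-upper}, respectively \eqref{eq-lower}, with $j=k$, at every
$\xi\in\overline\Theta$ with $\rho(\xi)\ge1/k$.

\medskip
$(3)\Rightarrow(2)$ There is nothing to prove.

\medskip
$(2)\Rightarrow(1)$
Here we use the standard argument, as in \cite{BBGS}. Let $f$ be positive and
continuous on $\bdy\Theta$. In the upper case, take a rational $c>f(\xi_0)$ and
then $k\ge\max f$ such that $f<c$ where $\rho<1/k$. With $j$ from
\eqref{eq-upper} we have $w_{c,j}\in\UU_f$, and hence
$\limsup_{\Theta\ni\zeta\to\xi_0}\uP f(\zeta)\le c$.
In the lower case, take a rational $c\in(0,f(\xi_0))$ and then $k\ge1/{\min f}$
such that $f>c$ where $\rho<1/k$. With $j$ from \eqref{eq-lower} we have
$w_{c,j}\in\LL_f$, and hence
$\liminf_{\Theta\ni\zeta\to\xi_0}\lP f(\zeta)\ge c$.
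Now let $c\to f(\xi_0)$.
\end{proof}

\section{Regularity of cylinders}\label{sect-cyl}

Let $U\subset\R^n$ be bounded and open. A point $x_0\in\bdy U$ is
\emph{elliptic regular} if it is regular for the Laplace equation in $U$. For
$n\ge2$ this is decided by the criterion of Wiener~\cite{Wie2}. We use that
$x_0$ is elliptic regular if and only if there is a function $H$ such that
\begin{equation}\label{eq-H}
  \Delta H=0\ \text{ and }\ H(x)\ge|x-x_0|^2\ \text{ in }U,
  \qquad \lim_{U\ni x\to x_0}H(x)=0 .
\end{equation}
Indeed, such an $H$ is a barrier in the sense of Lebesgue~\cite{Leb}, and at a
regular point the harmonic Perron solution of the subharmonic function
$|x-x_0|^2$ satisfies \eqref{eq-H}.

For $m\ge1$ and $n\ge2$, the three parts of the next theorem are contained in
Proposition~9.1 and Theorems~11.1 and~11.2 of \cite{BBGS}. The last of these
also treats uniqueness, resolutivity and unions of cylinders, which we do not
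pursue. The functions $b$ below are modelled on the barriers in \cite{BBGS};
composing them with an exponential avoids the pasting lemmas used there.

\begin{thm}\label{thm-cyl}
Let $\Theta=U\times(t_1,t_2)$ and $\xi_0=(x_0,t_0)\in\bdy_p\Theta$.
\begin{enumerate}
\item[\textup{(a)}]
If $t_0=t_1$, then $\xi_0$ is regular.
\item[\textup{(b)}]
If $t_1<t_0\le t_2$, then $\xi_0$ is regular if and only if $x_0$ is elliptic
regular.
\item[\textup{(c)}]
If all points of $\bdy U$ are elliptic regular and $f\in C(\bdy_p\Theta)$ is
positive, then there is a parabolic function in $\Theta$ with the limit
$f(\xi)$ at every $\xi\in\bdy_p\Theta$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $\xi_0=(0,0)$. We begin with (a) and the sufficiency in (b).
Fix $c$ and $k$, and let $d$, $\lambda$ and $\Lambda$ be as in
Section~\ref{sect-barrier}. With $H$ from \eqref{eq-H}, put
\[
  b=|x|^2+2n\Lambda t\ \text{ in case (a)},\qquad
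  b=2H-|x|^2+\frac{n\lambda t^2}{t_2-t_1}\ \text{ in case (b)}.
\]
In $\Theta$, the function $b$ tends to $0$ at $\xi_0$, has a positive lower
bound outside each neighbourhood of $\xi_0$, and satisfies
$\bdy_tb\ge a\Delta b$ for all $a\in[\lambda,\Lambda]$. Hence $\theta=e^{-Nb}$
satisfies
\[
   \bdy_t\theta-a\Delta\theta
   =-N\theta\,(\bdy_tb-a\Delta b+aN|\nabla b|^2)\le0 .
\]
By \eqref{eq-linear} and Corollary~\ref{cor-classical}, the function $\psi$ in
\eqref{eq-psi} is now superparabolic in the upper case and subparabolic in the
lower case. It tends to $c$ at $\xi_0$, and as $N\to\infty$ it tends to $d$
uniformly on $\Theta\cap\{\rho\ge1/(2k)\}$. For large $N$ it therefore serves
as $w_{c,k}$ in Definition~\ref{def-barrier}, with $j=k$. By
Theorem~\ref{thm-main}, $\xi_0$ is regular.

For the necessity in (b), exhaust $U$ by smooth open sets $V_i\Subset U$, and
let $H_i\in C(\overline V_i)$ be harmonic in $V_i$ with boundary values
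$|x|^2$. Then $|x|^2\le H_i\le M:=\sup_U|x|^2$, so a subsequence converges to a
harmonic function $H\ge|x|^2$ in $U$. Given a rational $c>1$, choose $k$ with
\[
   t_1<-1/k,\qquad 1+k^{-2}\le c^m\qquad\text{and}\qquad 1+M\le(c+k)^m,
\]
and let $w=w_{c,k}$ be the upper barrier from Theorem~\ref{thm-main}\,(3). For
$-1/k<s<0$, we have $1+H_i\le w^m$ on the parabolic boundary of
$V_i\times(-1/k,s)\Subset\Theta$. Indeed, $w\ge c+k$ where $\rho\ge1/k$, which
includes the bottom, and at the remaining points $1+H_i=1+|x|^2\le c^m$.
Lemma~\ref{lem-max}, applied to the classical solution $(1+H_i)^{1/m}$, extends
the inequality to the whole cylinder. Thus $1+H\le w^m$ in $U\times(-1/k,0)$,
and so $\limsup_{U\ni x\to0}H(x)\le c^m-1$. Letting $c\to1$ gives \eqref{eq-H}.

For (c), extend $f$ to a positive continuous function $\psi$ on
$\overline\Theta$ which is smooth in $\Theta$, and take $w$ from
Proposition~\ref{prop-w}. Every $\xi\in\bdy_p\Theta$ is regular by (a) and (b),
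so \eqref{eq-sandwich} shows that $w$ has the limit $f(\xi)$ there.
\end{proof}

\end{document}
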